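\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kc}{\overline{\mathcal{K}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\GI}{\mathcal{G}_I^0}
\newcommand{\VG}{\widetilde{V}_{G,\lambda}}
\newcommand{\CG}{\widetilde{C}_{G,\lambda}}

\begin{document}

\title[The extended Musielak-Orlicz-Gauss image problem]{A direct variational approach to the extended Musielak-Orlicz-Gauss image problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

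\begin{abstract}
Li, Sheng, Ye and Yi solved the extended Musielak-Orlicz-Gauss image problem for increasing Musielak-Orlicz functions by parabolic flows and approximation. In this paper, their theorem is derived from a single minimization over convex sets. The main step is an elementary first variation formula which remains valid when the origin lies on the boundary of the body. No partial differential equation and no approximation of the data are used. The proof also removes the growth condition at infinity and allows any nonzero finite absolutely continuous reference measure.
\end{abstract}

\maketitle

\section{Introduction and overview of the main result}\label{sec1}

The Minkowski problem asks which measures on the unit sphere $\Sn\subseteq\R^{n+1}$ are surface area measures of convex bodies. The surface area measure is the first variation of the volume, and Aleksandrov \cite{Al38} used this fact to produce a solution from an extremal problem. Other volumes and other additions of convex bodies lead to the $L_p$, Orlicz, dual, $L_p$ dual and general dual Orlicz versions of the problem \cite{Lu93,HaLYZ10,HLYZ16,LYZ18,GHWXY19,GHXY20}.

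The Gauss image problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ20} brings in a second prescribed measure. Huang, Xing, Ye and Zhu \cite{HXYZ21} combined it with the problems above into the Musielak-Orlicz-Gauss image problem, whose data are two functions $G,\Psi$ and two measures $\lambda,\mu$, and they found solutions when $G$ is decreasing. For increasing $G$, the origin has to be allowed on the boundary of the solution, as it does already in the $L_p$ Minkowski problem \cite{HuLYZ05}. This extended problem was posed and solved by Li, Sheng, Ye and Yi \cite{LSYY21}. Our aim is a short proof of their main theorem.

Let $\Kc$ be the family of compact convex subsets of $\R^{n+1}$ that contain the origin $o$, and let $\K$ consist of its members with nonempty interior. The radial and support functions of $\Omega\in\Kc$ are
\[
r_\Omega(\xi)=\max\{a\ge0: a\xi\in\Omega\},\qquad u_\Omega(x)=\max_{y\in\Omega}\langle y,x\rangle,\qquad \xi,x\in\Sn .
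\]
Both are nonnegative. We call $x\in\Sn$ a \emph{normal} of $\Omega$ at $y\in\partial\Omega$ if $\langle y,x\rangle=u_\Omega(x)$. The reverse radial Gauss image of $E\subseteq\Sn$ is
\[
\alpha_\Omega^*(E)=\{\xi\in\Sn:\ \text{some normal of $\Omega$ at $r_\Omega(\xi)\xi$ belongs to $E$}\}.
\]
We write $N(\Omega,o)$ for the normal cone of $\Omega$ at $o$. Its unit vectors are the zeros of $u_\Omega$.

As in \cite{LSYY21}, a continuous function $G:[0,\infty)\times\Sn\to[0,\infty)$ belongs to $\GI$ if
\begin{itemize}
\item $G(0,\cdot)=0$, and the derivative $G_z(z,\xi)=\partial_zG(z,\xi)$ exists and is positive for $z>0$;
\item $zG_z(z,\xi)$, given the value $0$ at $z=0$, is continuous on $[0,\infty)\times\Sn$.
\end{itemize}
For $G,\Psi\in\GI$, we put $\phi=zG_z$ and $\psi=z\Psi_z$. Throughout, $\lambda$ is a nonzero finite Borel measure on $\Sn$, absolutely continuous with respect to the spherical measure $d\xi$.

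\begin{definition}[\cite{HXYZ21,LSYY21}]
The general dual volume of $\Omega\in\Kc$ is
\[
\VG(\Omega)=\int_{\Sn}G(r_\Omega(\xi),\xi)\,d\lambda(\xi).
\]
For $\Omega\in\K$ and a Borel set $\omega\subseteq\Sn$, let
\begin{equation}\label{defC}
\CG(\Omega,\omega)=\int_{\alpha_\Omega^*(\omega\setminus N(\Omega,o))}\phi(r_\Omega(\xi),\xi)\,d\lambda(\xi).
\end{equation}
\end{definition}

For such data, the extended Musielak-Orlicz-Gauss image problem reads as follows.

\begin{problem}[\cite{LSYY21}]
Given a nonzero finite Borel measure $\mu$ on $\Sn$, find $\Omega\in\K$ and $\tau\in\R$ with
\begin{equation}\label{eq}
\psi(u_\Omega(\cdot),\cdot)\,d\mu=\tau\,d\CG(\Omega,\cdot).
\end{equation}
\end{problem}

\begin{theorem}\label{main}
Let $G,\Psi\in\GI$, and let $\lambda$ and $\mu$ be nonzero finite Borel measures on $\Sn$. Suppose that $\lambda$ is absolutely continuous with respect to $d\xi$ and that $\mu$ is not concentrated on any closed hemisphere. Then some $\Omega\in\K$ satisfies $\CG(\Omega,\Sn)>0$ and solves \eqref{eq} with
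\begin{equation}\label{tau}
\tau=\frac{1}{\CG(\Omega,\Sn)}\int_{\Sn}\psi(u_\Omega(x),x)\,d\mu(x)>0 .
\end{equation}
\end{theorem}

Theorem \ref{main} contains \cite[Theorem 1.2]{LSYY21}, which has two more hypotheses: the density of $\lambda$ is positive and continuous, and
\begin{equation}\label{growth}
\lim_{s\to\infty}\Psi(s,x)=\infty\quad\text{for every }x\in\Sn.
\end{equation}
Earlier special cases include those of B\"or\"oczky and Fodor \cite{BF19}, for $G=z^q$ and $\Psi=z^p$ with $q>0$ and $p>1$, and of Gardner, Hug, Xing and Ye \cite{GHXY20}, for $\Psi=\Psi(z)$ with $\Psi'(0^+)=0$. These two papers first treat discrete $\mu$, show that the extremal polytope has $o$ in its interior, and then pass to a limit. The proof in \cite{LSYY21}, which builds on work of Chen and Li \cite{CL21}, smooths the data and modifies $\psi$ near $z=0$ so that a Gauss curvature flow stays away from $o$. It then needs a priori estimates for the flow, parabolic regularity theory, and the weak continuity of $\CG$ on $\K$.

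Our proof does not try to keep the origin in the interior. We minimize the functional used in \cite{LSYY21},
\[
\J(u)=\int_{\Sn}\Psi(u(x),x)\,d\mu(x),
\]
over the support functions of sets $K\in\Kc$ with $\VG(K)\ge c$, and we compare the minimizer $\Omega$ with the Wulff shapes of $u_\Omega e^{tg}$. These shapes lie between two dilates of $\Omega$, wherever $o$ is located in $\Omega$. As a result they are available for both signs of $t$, and differentiation in $t$ produces only the continuous functions $\phi$ and $\psi$, although $G_z$ and $\Psi_z$ may blow up at $z=0$. The Euler-Lagrange equation is then exactly \eqref{eq}.

The scheme of minimizing and comparing with Wulff shapes is Aleksandrov's \cite{Al38}. The perturbation $u_\Omega e^{tg}$ and the derivative of its radial function come from Huang, Lutwak, Yang and Zhang \cite[Section 4]{HLYZ16}, and for $o\in\operatorname{int}\Omega$ our Lemma \ref{variation} is known \cite{HLYZ16,GHWXY19,HXYZ21}. For pseudo-cones, Schneider \cite{Sch26} uses the same perturbation and, as we do, follows a normal at the moving boundary point. Lemma \ref{push} is also known \cite{BF19,GHXY20,LSYY21}, and we include its proof. What we add is the observation that the variational formula holds on all of $\K$, and that this makes both the flows and the approximations unnecessary.

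The variational formula is proved in Section \ref{sec2}, the minimizer is found in Section \ref{sec3}, and Theorem \ref{main} is deduced in Section \ref{sec4}.

\section{Preliminaries and properties of the Wulff shapes}\label{sec2}

From now on, $G,\Psi,\lambda,\mu$ are as in Theorem \ref{main}, and $\B$ is the closed unit ball. We use three classical facts; see \cite{Sch14}, in particular Section 1.8 and Theorem 2.2.5.
\begin{itemize}
\item[(a)] A bounded sequence in $\Kc$ has a subsequence converging to a member of $\Kc$ in the Hausdorff metric, that is, with uniform convergence of the support functions.
\item[(b)] The boundary points at which a body $\Omega\in\K$ has more than one normal form a set of $n$-dimensional Hausdorff measure zero.
\item[(c)] The boundary of a convex subset of $\R^{n+1}$ has Lebesgue measure zero.
\end{itemize}
The radial function of $\Omega\in\Kc$ is Borel, since $\{r_\Omega\ge a\}=\{\xi\in\Sn:a\xi\in\Omega\}$ is closed for $a\ge0$. Moreover, for all $z\ge0$, including $z=0$, we have
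\begin{equation}\label{chain}
\frac{d}{ds}G(ze^s,\xi)=\phi(ze^s,\xi),\qquad \frac{d}{ds}\Psi(ze^s,x)=\psi(ze^s,x).
\end{equation}

The first lemma rewrites \eqref{defC} as an image measure.

\begin{lem}\label{push}
Let $\Omega\in\K$, $r=r_\Omega$ and $u=u_\Omega$. There is a Borel set $D\subseteq\{r>0\}$ with $\lambda(\{r>0\}\setminus D)=0$ such that, for each $\xi\in D$, the body $\Omega$ has exactly one normal $\alpha(\xi)$ at $r(\xi)\xi$, and $u(\alpha(\xi))>0$. Moreover, $\CG(\Omega,\cdot)$ is a finite Borel measure, and
\begin{equation}\label{pushf}
\int_{\Sn}g\,d\CG(\Omega,\cdot)=\int_D g(\alpha(\xi))\,\phi(r(\xi),\xi)\,d\lambda(\xi)\quad\text{for all }g\in C(\Sn).
\end{equation}
\end{lem}

\begin{proof}
Consider the directions $\xi$ with $r(\xi)>0$. Those for which $r(\xi)\xi$ has more than one normal form a $d\xi$-null set, by (b) and because $y\mapsto y/|y|$ is locally Lipschitz away from $o$. Next, suppose that $r(\xi)\xi$ has a normal $x$ with $u(x)=0$. Then $\langle\xi,x\rangle=0$, while the convex cone $\Gamma=\bigcup_{a\ge0}a\Omega$ contains $\xi$ and lies in the halfspace $\{\langle\cdot,x\rangle\le0\}$. Hence $\xi\in\Sn\cap\partial\Gamma$, and this set is $d\xi$-null by (c) and polar coordinates. We obtain $D$ by removing from $\{r>0\}$ a Borel null set that contains both exceptional sets.

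A limit of normals is a normal at the limit point. So the normal is continuous on the set of boundary points where it is unique, and $\alpha:D\to\Sn$ is Borel. For $\xi\in D$, we have $\xi\in\alpha^*_\Omega(\omega\setminus N(\Omega,o))$ if and only if $\alpha(\xi)\in\omega$. For $\lambda$-almost every $\xi\notin D$, we have $\phi(r(\xi),\xi)=\phi(0,\xi)=0$. Thus \eqref{defC} is the image under $\alpha$ of the finite measure $\phi(r(\xi),\xi)\,d\lambda(\xi)$ on $D$, which gives \eqref{pushf}.
\end{proof}

The next lemma is the main step. In it, $u_\Omega$ is allowed to vanish.

\begin{lem}\label{variation}
Let $\Omega\in\K$ and $g\in C(\Sn)$. For $t\in\R$, the Wulff shape
\begin{equation}\label{wulff}
\Omega_t=\big\{y\in\R^{n+1}:\ \langle y,x\rangle\le u_\Omega(x)e^{tg(x)}\ \text{for all }x\in\Sn\big\}
\end{equation}
belongs to $\K$, and
\[
\lim_{t\to0}\frac{\VG(\Omega_t)-\VG(\Omega)}{t}=\int_{\Sn}g\,d\CG(\Omega,\cdot).
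\]
\end{lem}

\begin{proof}
Keep the notation of Lemma \ref{push}, and let $M=\max|g|$. Since $u\ge0$,
\[
e^{-M|t|}\Omega\subseteq\Omega_t\subseteq e^{M|t|}\Omega .
\]
Hence $\Omega_t\in\K$, and we can write
\begin{equation}\label{st}
r_{\Omega_t}(\xi)=r(\xi)e^{s_t(\xi)}\quad\text{with}\quad|s_t(\xi)|\le M|t|,
\end{equation}
where we set $s_t(\xi)=0$ if $r(\xi)=0$.

Fix $\xi\in D$, and put $y=r(\xi)\xi$, $x_0=\alpha(\xi)$ and $s_t=s_t(\xi)$. The point $e^{s_t}y$ lies on $\partial\Omega_t$. It cannot satisfy all the inequalities in \eqref{wulff} strictly, since by the compactness of $\Sn$ it would then be an interior point. So, for each $t\ne0$, there is $x_t\in\Sn$ with
\begin{equation}\label{touch}
e^{s_t}\langle y,x_t\rangle=u(x_t)e^{tg(x_t)}.
\end{equation}
By \eqref{st} and \eqref{touch}, every cluster point of $x_t$ as $t\to0$ is a normal of $\Omega$ at $y$. Therefore $x_t\to x_0$. As $u(x_0)>0$, also $u(x_t)>0$ for small $|t|$. From \eqref{touch} and $y\in\Omega$, and from $e^{s_t}y\in\Omega_t$, we get, respectively,
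\[
u(x_t)e^{tg(x_t)}\le e^{s_t}u(x_t)\qquad\text{and}\qquad e^{s_t}u(x_0)=\langle e^{s_t}y,x_0\rangle\le u(x_0)e^{tg(x_0)}.
\]
Thus $tg(x_t)\le s_t\le tg(x_0)$ for small $|t|$, and so
\begin{equation}\label{lim}
\lim_{t\to0}\frac{s_t(\xi)}{t}=g(\alpha(\xi))\quad\text{for every }\xi\in D.
\end{equation}

For any $\xi\in\Sn$, the mean value theorem and \eqref{chain} give $\theta=\theta(t,\xi)\in[0,1]$ with
\[
\frac{G(r_{\Omega_t}(\xi),\xi)-G(r(\xi),\xi)}{t}=\frac{s_t(\xi)}{t}\,\phi\big(r(\xi)e^{\theta s_t(\xi)},\xi\big).
\]
By \eqref{st} and the continuity of $\phi$, this quotient is bounded uniformly in $\xi$ and $0<|t|\le1$. It vanishes where $r=0$, and by \eqref{lim} it tends to $g(\alpha(\xi))\phi(r(\xi),\xi)$ on $D$. Dominated convergence and \eqref{pushf} finish the proof.
\end{proof}

\section{\texorpdfstring{$C^0$}{C0} estimate and existence of a minimizer}\label{sec3}

For $c>0$, consider the problem
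\begin{equation}\label{min}
\inf\big\{\J(u_K):\ K\in\Kc,\ \VG(K)\ge c\big\}.
\end{equation}
Taking $c$ small confines the minimizing sequences to $\B$, so that \eqref{growth} is not needed.

\begin{lem}\label{exist}
There is $c>0$ for which the infimum \eqref{min} is attained at some $\Omega\in\K$.
\end{lem}

\begin{proof}
Write $a_+=\max\{a,0\}$. Every open hemisphere has positive $\mu$-measure, so the continuous function
\[
v\mapsto\int_{\Sn}\Psi(\langle v,x\rangle_+,x)\,d\mu(x)
\]
has a positive minimum $m$ on $\Sn$. If $K\in\Kc$ is not contained in $\B$, then it contains a unit vector $v$, and $u_K\ge\langle v,\cdot\rangle_+$. Consequently,
\begin{equation}\label{C0}
K\in\Kc\ \text{ and }\ \J(u_K)<m\quad\Longrightarrow\quad K\subseteq\B .
\end{equation}
Since $\Psi$ is continuous and $\Psi(0,\cdot)=0$, we can choose $\rho>0$ with $\J(u_{\rho\B})<m$. Let $c=\VG(\rho\B)>0$. Then the infimum \eqref{min} is less than $m$. By \eqref{C0} and (a), there is a minimizing sequence $K_j\subseteq\B$ converging to some $\Omega\in\Kc$, and $\J(u_{K_j})\to\J(u_\Omega)$.

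Every cluster point of $r_{K_j}(\xi)\xi$ lies in $\Omega$, so $\limsup_j r_{K_j}(\xi)\le r_\Omega(\xi)$ for all $\xi$. The function $G$ is continuous, increasing in $z$, and bounded on $[0,1]\times\Sn$. Hence the reverse Fatou lemma gives
\[
\VG(\Omega)\ge\limsup_{j\to\infty}\VG(K_j)\ge c,
\]
and $\Omega$ is a minimizer. If $\Omega$ had empty interior, it would lie in a hyperplane through $o$. Then $r_\Omega$ would vanish $\lambda$-almost everywhere, giving $\VG(\Omega)=0<c$. Thus $\Omega\in\K$.
\end{proof}

\section{Solutions to the extended Musielak-Orlicz-Gauss image problem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$ and $\Omega$ from Lemma \ref{exist}, and put
\[
u=u_\Omega,\qquad \widetilde C=\CG(\Omega,\cdot),\qquad d\sigma(x)=\psi(u(x),x)\,d\mu(x).
\]
Since $\VG(\Omega)>0$, the set $\{r_\Omega>0\}$ has positive $\lambda$-measure, and so $\widetilde C(\Sn)>0$ by \eqref{pushf}. Since $\Omega\ne\{o\}$, the function $u$ is positive on an open hemisphere, and so $\sigma(\Sn)>0$. Hence the number $\tau=\sigma(\Sn)/\widetilde C(\Sn)$ in \eqref{tau} is well defined and positive.

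We claim that, for $g\in C(\Sn)$,
\begin{equation}\label{impl}
\int_{\Sn}g\,d\widetilde C>0\quad\Longrightarrow\quad\int_{\Sn}g\,d\sigma\ge0 .
\end{equation}
Indeed, if the first integral is positive, Lemma \ref{variation} shows that $\VG(\Omega_t)>\VG(\Omega)\ge c$ for small $t>0$. For these $t$, the minimality of $\Omega$ and the inequality $u_{\Omega_t}\le ue^{tg}$ yield
\[
\J(u)\le\J(u_{\Omega_t})\le\J(ue^{tg}).
\]
By \eqref{chain} and the continuity of $\psi$, we may differentiate under the integral sign to obtain
\[
0\le\frac{d}{dt}\Big|_{t=0}\J(ue^{tg})=\int_{\Sn}g\,d\sigma ,
\]
which proves \eqref{impl}.

Now let $f\in C(\Sn)$ be arbitrary, and let $\bar f=\widetilde C(\Sn)^{-1}\int_{\Sn}f\,d\widetilde C$. For $\varepsilon>0$, both functions $g=\varepsilon\pm(f-\bar f)$ have positive integral with respect to $\widetilde C$. Applying \eqref{impl} to them and letting $\varepsilon\to0$, we get $\int_{\Sn}(f-\bar f)\,d\sigma=0$, that is,
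\[
\int_{\Sn}f\,d\sigma=\bar f\,\sigma(\Sn)=\tau\int_{\Sn}f\,d\widetilde C .
\]
Therefore $\sigma=\tau\widetilde C$, which is \eqref{eq}.
\end{proof}

\begin{remark}
The construction in \cite{LSYY21} also gives $\VG(\Omega)=\VG(L)$, where $L$ is the initial body of the flow. Under their hypothesis \eqref{growth}, the argument above gives this normalization for every $L\in\K$ with $c=\VG(L)>0$.

To see this, suppose that $K_j\in\Kc$ contains $R_jv_j$, where $R_j\to\infty$ and $v_j\to v$ in $\Sn$. Then $u_{K_j}\to\infty$ on the open hemisphere $\{\langle v,\cdot\rangle>0\}$, so $\J(u_{K_j})\to\infty$ by \eqref{growth} and Fatou's lemma. Thus minimizing sequences for \eqref{min} are bounded, which is all that \eqref{C0} was used for. The minimizer $\Omega$ therefore exists and solves \eqref{eq}. It satisfies $\VG(\Omega)=c$, for otherwise $e^{-t}\Omega$ with small $t>0$ would be admissible and would have a smaller value of $\J$.
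\end{remark}

\end{document}
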